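\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\ku}{{\mathcal U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\HH}{{\mathrm H}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fG}{{\mathfrak G}}
\newtheorem{sub}{}[section]

\begin{document}

\title[Towers of ample divisors]{The structure of infinite towers of
ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an infinite sequence of smooth complex projective varieties,
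each an ample divisor in the next, consists from some point on of flat
families of weighted complete intersections over one smooth base. Nothing
is assumed about the Picard number or the normal bundles. For towers with
a fixed polarisation we determine exactly which bases occur.
\end{abstract}

\maketitle

We work over $\C$. A \textit{tower} is an infinite sequence
$X_{n_0}\subset X_{n_0+1}\subset\cdots$ of smooth connected projective
varieties, $\dim X_n=n$, in which each $X_n$ is an ample divisor of
$X_{n+1}$. We take $n_0\geq 3$, so that the Lefschetz theorem identifies
all the Picard groups with one group $\Pic$. Let $L_n\in\Pic$ be the class
of $X_n$ on $X_{n+1}$. It need not be nef on the later members. The tower
is \textit{polarised} if all the $L_n$ are multiples of one class.

Weighted complete intersections form towers, and so do the symmetric
products of a curve. Another example comes from the sequences
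\[
0\to\ko\to\ko(1)\oplus\ko(a-1)\oplus E\to\ko(a)\oplus E\to 0
\]
on $\P_1$, with $a\geq 2$ and $E$ ample. After a twist they show that
every projective bundle over $\P_1$ is an ample divisor in another one.
Our purpose is to find the structure of an arbitrary tower. The first step
is birational:

\vskip3mm
{\bf Proposition 1:}\quad
\textit{Some member $X_n$ of any tower has a dense open subset $U$ with a
smooth morphism $U\to T$ of the following kind. Each fibre $G^\circ$ is
open in a terminal Fano variety $G$ of dimension $\geq 2$, with complement
of codimension $\geq 3$. The restriction to $G^\circ$ of each class in
$\Pic$ defines a $\Q$-Cartier divisor on $G$ which is numerically
proportional to $K_G$.}
\vskip3mm

From the formal neighbourhoods of these fibres we will deduce:

\vskip3mm
{\bf Theorem 1:}\quad
\textit{For every tower there are a smooth projective variety $Y$,
compatible morphisms $\varphi_n:X_n\to Y$ and a class $H$ with
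$\Pic=\varphi_n^*\Pic Y\oplus\Z H$, such that for all large $n$:\\
a) $\varphi_n$ is flat and $-K_{X_n}$ is $\varphi_n$-ample. Zariski locally
on $Y$, the variety $X_n$ is a relative complete intersection in a weighted
projective space, with $\ko(1)=H$. In particular, every fibre is a weighted
complete intersection.\\
b) Locally on $Y$, the divisor $X_n\subset X_{n+1}$ is cut out by a
coordinate of weight one.}
\vskip3mm

We call $Y$ the \textit{base} of the tower.

The question which varieties can be extended indefinitely goes back to the
Babylonian tower theorems of Barth and Van de Ven \cite{bv} and Tyurin
\cite{ty}, where the $X_n$ are hyperplane sections of each other; Flenner
\cite{fl} gave a local version. Extensions as an ample divisor were studied
by Mori \cite{mo}, who introduced weighted complete intersections for this
purpose, by Sommese \cite{so} and by Fujita \cite{fu}. The closest earlier
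work known to us is that of Sato \cite{sa} on polarised towers. We claim no
novelty for Picard number one, where $Y$ is a point. As far as we know, no
structure theorem was available without a fixed polarisation.

For polarised towers the possible bases can be described completely.

\vskip3mm
{\bf Theorem 2:}\quad
\textit{A smooth projective variety is the base of a polarised tower if and
only if its Albanese map is finite. In particular, a polarised tower with
$\HH^1(\ko_{X_n})=0$ consists of weighted complete intersections.}
\vskip3mm

The example over $\P_1$ shows that the polarisation is needed here. We do
not determine all the bases of towers which are not polarised.

The count of equations in Sections \ref{thm1} and \ref{thm2} is the device
of Coand\u{a} and Trautmann \cite{ct}; in Section \ref{thm2} it is used in
the inductive form found in \cite{ct} and \cite{bct}. For the minimal model
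program with scaling in adjunction theory see \cite{an}. The obstruction in
Section \ref{prop1} is the one used by Litt \cite{lt} for $\P_1$-bundles.

\section{Some Mori theory and some graded algebra}

Write $K_n$ for the canonical class of $X_n$, so that $K_{n+1}=K_n-L_n$.
The spaces of numerical classes of curves on the $X_n$ are identified as
well. We put
\[
\tau_n=\inf\{t\mid K_n+tL_{n-1}\text{ is pseudoeffective on }X_n\}.
\]

\begin{sub}\label{psef}{\bf Lemma:}\quad
A class which is pseudoeffective (resp.\ big) on $X_m$ is so on $X_n$ for
$n\leq m$. Moreover, $\tau_n>1$ for all large $n$.

\begin{proof}
An effective divisor on $X_{n+1}$ is $aX_n+E$ with $a\geq0$ and
$X_n\not\subset\Supp E$, so its class on $X_n$ is pseudoeffective. Pass to
limits, and write a big class as ample plus pseudoeffective.

Fix $n$ and an ample divisor $A$ on $X_n$. If $K_m$ is pseudoeffective on
$X_m$, then $K_n-L_n-\dots-L_{m-1}$ is so on $X_n$, whence
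$m-n\leq K_n\cdot A^{n-1}$. Thus $K_m$ is not pseudoeffective for large
$m$. As it is the restriction of $K_{m+1}+L_m$, we get $\tau_{m+1}>1$.
\end{proof}
\end{sub}

Let $(X,L,\tau)=(X_n,L_{n-1},\tau_n)$ with $\tau>1$. By \cite{bchm}, the
$K_X$-minimal model program with scaling of $L$ is a finite sequence
\[
X=X^0\dashrightarrow X^1\dashrightarrow\cdots\dashrightarrow X^\flat
\]
of divisorial contractions and flips, ending with a Mori fibre space
$g:X^\flat\to T$. The variety $X^\flat$ is terminal and $\Q$-factorial. The
$i$th step is trivial for $K+\lambda_iL$ with $\lambda_i\geq\tau$, and $g$
is trivial for $K+\tau L^\flat$, where $L^\flat$ is the transform of $L$.
Let $X^\flat\setminus Z$ be the open set over which all the steps are
isomorphisms. We regard it also as an open subset of $X$.

\begin{sub}\label{mmp}{\bf Lemma:}\quad
a) $Z$ has codimension $\geq 3$.\\
b) If $C\subset X^\flat$ is an irreducible curve not contained in $Z$, and
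$\widetilde C\subset X$ is its transform, then
$L\cdot\widetilde C\leq L^\flat\cdot C$. The inequality is strict if $C$
meets $Z$.

\begin{proof}
Let $p:W\to X$ and $q:W\to X^\flat$ be a sufficiently high common
resolution, and let $\Delta=q^*L^\flat-p^*L$. The pull-back of
$K+\lambda_iL$ is unchanged by the $i$th step. Hence the coefficient of a
prime divisor $E$ in $\Delta$ is
\[
m(E)=\sum_i\lambda_i^{-1}\bigl(a(E,X^{i+1})-a(E,X^i)\bigr),
\]
where $a$ is the discrepancy. By \cite[3.38]{km} all terms are $\geq0$, and
$m(E)>0$ exactly when $q(E)\subset Z$.

Clearly $Z$ has codimension $\geq 2$. Suppose it has a component of
codimension $2$. Being terminal, $X^\flat$ is smooth at the generic point
of this component. For the divisor $E$ obtained by blowing it up, $m(E)$ is
therefore an integer. But
\[
0<m(E)\leq\tau^{-1}(1-a(E,X))<1.
\]
This proves a). Since $-\Delta$ is $q$-nef, $\Supp\Delta$ is a union of
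fibres of $q$ \cite[3.39]{km}. So it equals $q^{-1}(Z)$, and b) follows.
\end{proof}
\end{sub}

\begin{sub}\label{lift}{\bf Lemma:}\quad
Let $A$ be a nonnegatively graded ring and $t\in A$ a homogeneous
nonzerodivisor of positive degree. Suppose that
$A/tA=P/(f_1,\dots,f_r)$, where $P=P_0[x_1,\dots,x_s]$, the $x_i$ have
positive degrees and the $f_\nu$ are homogeneous. Then
$A=P[t]/(\tilde f_1,\dots,\tilde f_r)$ with homogeneous
$\tilde f_\nu\equiv f_\nu\bmod t$.

\begin{proof}
Lifting the $x_i$ gives a map $P[t]\to A$, surjective by induction on the
degree. Its kernel $I$ contains lifts $\tilde f_\nu$ of the $f_\nu$, and
$I\cap(t)=tI$. So $I=(\tilde f)+tI$, and $I=(\tilde f)$, again by induction
on the degree.
\end{proof}
\end{sub}

By a \textit{family} on a smooth variety $X$ we mean an \'etale morphism
$U\to X$, with $U$ irreducible, together with a smooth projective morphism
$U\to T$ whose fibres are rationally connected of positive dimension. If
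$X\subset X'$, we denote by $\widehat U$ the formal scheme with underlying
scheme $U$ which is \'etale over the completion of $X'$ along $X$.

\begin{sub}\label{ext}{\bf Proposition:}\quad
Let $X$ be a smooth ample divisor in a smooth projective variety $X'$, and
let $U\to T$ be a family on $X$ with general fibre $F$. Assume that
$\dim F\geq 2$, or that $U\to T$ extends to $\widehat U$. Then there is a
family on $X'$ whose general fibre contains $F$ as the scheme-theoretic
inverse image of $X$, hence as an ample divisor.
\end{sub}

This is needed only for Proposition 1. Its proof is postponed to Section
\ref{pext}.

\section{Proof of Theorem 1}\label{thm1}

Fix $n$ and $U\to T$ as in Proposition 1.

\begin{sub}\label{lines}{\bf Lemma:}\quad
For every $x\in U$ there are $j\geq 2n$, a rational curve
$\Gamma\subset X_{j+1}$ through $x$ with $L_j\cdot\Gamma=1$, and a curve
$\gamma\subset X_n$ through $x$ with $K_n\cdot\gamma<0$ which is
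numerically a positive multiple of $\Gamma$.

\begin{proof}
(I) Let $G^\circ\subset G$ be the fibre through $x$. The class group of $G$
is finitely generated, and numerically trivial $\Q$-Cartier classes on $G$
are torsion. So the image of $\Pic$ in $\Pic G^\circ$ is finitely generated
of rank one. Replace $G^\circ$ by a connected finite \'etale cover which
kills the torsion of this image, and $G$ by its normalisation in the cover.
Then $G$ is a klt Fano variety \cite[5.20]{km}. The image is now generated
by one class $H\in\Pic$ which is ample on $G$, and $L_i\simeq H^{a_i}$ on
$G^\circ$ with $a_i>0$, for $i\geq n$.

The sheaves $\ko_G(kH)$ are Cohen--Macaulay \cite[5.25]{km}. Since
$G\setminus G^\circ$ has codimension $\geq3$,
\begin{equation}\label{van}
\HH^1(G^\circ,H^k)=\HH^1(G,\ko_G(kH))=0\qquad\text{for all }k\in\Z.
\end{equation}
For $k\geq 0$ this is Kawamata--Viehweg vanishing. For $k<0$ one also uses
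Serre duality and $\dim G\geq2$.

(II) For $m\geq n$, let $\fX_m$ be the formal neighbourhood of the fibre in
$X_m$, lifted to our \'etale cover. The conormal bundle of $G^\circ$ in
$\fX_m$ is filtered with quotients $\ko$ and $H^{-a_i}$, $n\leq i<m$. By
\eqref{van} and passage to the limit, every class in $\Pic$ has vanishing
$\HH^1$ on $\fX_m$. In particular, functions lift from $\fX_m$ to
$\fX_{m+1}$.

Local coordinates on $T$ cut out $G^\circ$ in $\fX_n$. Lift them
successively and let $\fG_m\subset\fX_m$ be their zero scheme. It is
regular, $\fG_n=G^\circ$, and $\fG_m\subset\fG_{m+1}$ is the Cartier
divisor defined by the equation $t_m$ of $X_m$. The same filtration
argument gives $\HH^1(\fG_m,H^k)=0$ for all $k$, and $\HH^0(\fG_m,H^k)=0$
for $k<0$. It also lifts the isomorphism $L_m\simeq H^{a_m}$ to
$\fG_{m+1}$. So the rings
\[
A_m=\bigoplus_{k\geq0}\HH^0(\fG_m,H^k)
\]
satisfy $A_{m+1}/(t_m)=A_m$, where $t_m$ is a nonzerodivisor of degree
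$a_m$. The ring $A_n$ is finitely generated, say
$A_n=\C[z]/(f_1,\dots,f_r)$. By Lemma \ref{lift},
\[
A_m=\C[z,t_n,\dots,t_{m-1}]/(\tilde f_1,\dots,\tilde f_r),\qquad
\tilde f_\nu=f_\nu+\sum_\mu c_{\nu\mu}(t)\,\mu(z),
\]
where $\mu$ runs through the monomials of degree $<\deg f_\nu$. The number
$N$ of the polynomials $c_{\nu\mu}$ does not depend on $m$.

(III) We claim that for some $j\geq 2n$ there is a graded homomorphism
\begin{equation}\label{cone}
A_{j+1}\to A_n[s],\qquad t_j\mapsto s,\qquad \deg s=a_j,
\end{equation}
which modulo $s$ is the restriction map. If some $a_j$ with $j\geq 2n$
exceeds all $\deg f_\nu$, then $t_j$ does not occur in the relations, and
we send the other $t_i$ to $0$.

Otherwise there are $N+1$ indices $i\geq 2n$ with the same $a_i$. Take $m$
beyond them. The $N$ homogeneous polynomials $c_{\nu\mu}$ have a common
zero $p\neq0$ supported on these indices. Let $j$ be the last index with
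$p_j\neq 0$ and arrange $p_j=1$. Then $t_i\mapsto p_is$ defines a map
$A_m\to A_n[s]$, which factors through $A_{j+1}$.

(IV) Let $C$ be the normalisation of a complete irreducible curve in
$G^\circ$ through a point over $x$, and let $\gamma\subset X_n$ be its
image. Then $K_n\cdot\gamma<0$, since $K_n$ restricts to $K_G$. From
\eqref{cone} we get a graded homomorphism
\[
\bigoplus_k\HH^0(X_{j+1},L_j^k)\to
\Bigl(\bigoplus_k\HH^0(C,L_j^k)\Bigr)[s].
\]
Its image contains $s$, and modulo $s$ it is restriction to $C$. So it has
no base points, and defines a morphism to $X_{j+1}$ from the projective
cone over $(C,L_j)$. This morphism extends $C\to\gamma$ and pulls $L_j$
back to $\ko(1)$. The rulings of the cone have degree one, and $C$ is
numerically a multiple of a ruling. Let $\Gamma$ be the image of the ruling
through a point over $x$.
\end{proof}
\end{sub}

The next argument is of the kind used in \cite{bsw}.

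\begin{sub}\label{ray}{\bf Lemma:}\quad
Some $X_m$ has an elementary Mori contraction $\varphi_m:X_m\to Y$ with
$m-\dim Y\geq 2$.

\begin{proof}
There are only countably many pairs $(j,[\Gamma])$. Choose one which occurs
in Lemma \ref{lines} for a Zariski dense set of points $x\in X_n$, and put
$m=j+1$. Rational curves of degree one for the ample class $L_j$ form
proper families. So every point of $X_n$ lies on a rational curve of class
$[\Gamma]$ in $X_m$. The integers $-K_n\cdot\Gamma$ and $L_i\cdot\Gamma$,
$i\geq n$, are positive, as one sees on $\gamma$. Hence
$-K_m\cdot\Gamma\geq m-n+1$.

By the cone theorem, $K_m+(m-n)L_j$ is negative on an extremal ray $R$ of
$X_m$, and $R$ has length $\geq m-n+1$. By the Ionescu--Wi\'sniewski
inequality \cite{wi}, a component $\Phi$ of a nontrivial fibre of its
contraction has dimension $\geq m-n$. Cutting with
$X_{m-1},\dots,X_n$ in turn, we find a point $x\in\Phi\cap X_n$.

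A proper family of rational curves of class $[\Gamma]$ through $x$ sweeps
out a variety $\Lambda$ of dimension $\geq -K_m\cdot\Gamma-1\geq m-n$, all
of whose curves are numerically proportional to $\Gamma$
\cite[IV.2.6, II.4.21]{ko}. As $\dim(\Phi\cap\Lambda)\geq m-2n\geq 1$, we
get $[\Gamma]\in R$.

So the contraction of $R$ contracts the curves $\gamma$, and these pass
through a dense subset of $X_n$. The pull-back of an ample divisor is then
not big on $X_n$, and by Lemma \ref{psef} it is not big on $X_m$. Thus the
contraction is of fibre type, with fibres of dimension $\geq m-n\geq2$.
\end{proof}
\end{sub}

It remains to study this fibration. A surjection from a smooth ample
divisor onto a projective variety of dimension smaller by at least two
extends to the ambient manifold (Sommese \cite[Proposition III]{so}). We
obtain compatible morphisms $\varphi_j:X_j\to Y$ for all $j\geq m$, and for
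$j<m$ by restriction.

By the contraction theorem, $\Pic=\varphi_m^*\Pic Y\oplus\Z H$ with a new
class $H$, $H\cdot R>0$. Modulo $\Pic Y$, write $L_j=a_jH$ and $-K_j=r_jH$
for $j\geq m$. Then $a_j\geq 1$, $r_m\geq 1$ and $r_{j+1}=r_j+a_j$. So $H$
and $-K_j$ are $\varphi_j$-ample. The index of a Fano manifold is at most
its dimension plus one, so $r_j\leq j-\dim Y+1$. Therefore $a_j=1$ for
large $j$.

We have $R^1\varphi_{j*}H^k=0$ for all $k$. For $k\geq0$ this is relative
Kodaira vanishing. For $k<0$ the same theorem shows that
$R\varphi_{j*}(\omega_{X_j}\otimes H^{-k})$ is a sheaf. By duality,
$R\varphi_{j*}H^k$ then lies in degrees $\geq j-\dim Y\geq 2$.

Fix $y\in Y$ and, changing notation, put
$A_j=\bigoplus_{k\geq0}(\varphi_{j*}H^k)_y$. These are domains of dimension
$j+1$, finitely generated over their degree zero part $\ko_{Y,y}$. The
vanishing gives $A_{j+1}/(t_j)=A_j$ with $\deg t_j=a_j$. Outside the zero
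set of its elements of positive degree, $\Spec A_j$ is a $\C^*$-bundle over
$X_j\times_Y\Spec\ko_{Y,y}$, and hence regular.

Choose a minimal homogeneous presentation $A_m=P/(f_1,\dots,f_r)$, where
$P=P_0[z_1,\dots,z_s]$ and $(P_0,\fm)$ is the local ring of a smooth
variety at a closed point. Thus $f_\nu\in\fn^2$, where $\fn=(\fm,z)$, and
$\dim(f)/\fn(f)=r$. By Lemma \ref{lift},
\[
A_j=P[t_m,\dots,t_{j-1}]/(\tilde f_1,\dots,\tilde f_r).
\]
The height $\kappa\leq r$ of $(\tilde f)$ does not depend on $j$. By the
Artin--Rees lemma there is $e\geq2$ with $(f)\cap\fn^e\subset\fn(f)$. The
conditions
\begin{equation}\label{jet}
\tilde f_\nu|_{t=p}\equiv f_\nu\bmod\fn^e,\qquad\nu=1,\dots,r,
\end{equation}
are $N=r\dim(P/\fn^e)$ polynomial equations for $p\in\C^{j-m}$, satisfied
by $p=0$.

Let $j>m+r+N$, and let $W$ be any irreducible component of
$\Spec(A_j/\fm A_j)$. It is a cone of dimension $\geq s+j-m-r$. So it
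contains a point $q=(z=0,\,t=p)$ with $p\neq 0$ satisfying \eqref{jet}.

The ring $A_j$ is regular at $q$, so $(\tilde f)$ is generated there by
$\kappa$ elements. Setting $t=p$, we see that $\kappa$ elements generate
$((f)+\fn^e)/\fn^e$, which maps onto $(f)/\fn(f)$. Hence $r=\kappa$, and
the $\tilde f_\nu$ have independent differentials at $q$. By \eqref{jet},
these differentials involve only the $dt_i$. So the matrix
$(\partial\tilde f_\nu/\partial t_i)$ has rank $r$ at $q$.

This has two consequences. First, no $\tilde f_\nu$ has degree zero. Hence
$\ko_{Y,y}=P_0$, and $Y$ is smooth at $y$. Secondly, $W$ has codimension
exactly $r$. As $W$ was arbitrary, $\dim\varphi_j^{-1}(y)=j-\dim Y$.

The set of $y$ with this last property is open, and it grows with $j$
because $X_j$ is ample in $X_{j+1}$. We have shown that these sets cover
$Y$, so they equal $Y$ for large $j$. For such $j$ and every $y$, the
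$r=\kappa$ relations $\tilde f_\nu$ remain a regular sequence modulo $\fm$.
Thus $\Proj A_j$ is a flat relative complete intersection. The presentation
spreads out to a neighbourhood of $y$, and Theorem 1 is proved.

\section{Proof of Theorem 2}\label{thm2}

Suppose that the Albanese map of $Y$ is finite. Every abelian variety has a
finite map to a Jacobian, so there is a finite map $Y\to J(C)$ for some
curve $C$. For large $d$ the symmetric products $C^{(d)}$ are projective
bundles over $J(C)$. Adding a fixed point of $C$ embeds $C^{(d)}$ as an
ample divisor in $C^{(d+1)}$, and the classes of these divisors restrict to
each other. Pulling back to $Y$ gives a polarised tower with base $Y$.

Conversely, consider a polarised tower with base $Y$. By Theorem 1 we may
choose $H$ and $m$ so that a) holds and $L_j=H$, for all $j\geq m$. Then
$H$ is ample on every $X_j$. The kernel $E_j$ of
$\varphi_{j*}H\to\varphi_{m*}H$ is a successive extension of $j-m$ copies
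of $\ko_Y$. Assume that $C\to Y$ is the normalisation of a curve contracted
by the Albanese map.

The pull-back of $E_j$ to $C$ is trivial. Indeed, a successive extension of
trivial line bundles can be given by an operator $\bar\partial+\alpha$,
where $\alpha$ is a strictly triangular matrix of antiholomorphic
$1$-forms. This follows by induction on the rank: by Hodge theory and the
five lemma, the antiholomorphic forms with differential $\alpha\wedge$
compute the cohomology of such a bundle, so they represent the next
extension class. All antiholomorphic $1$-forms of $Y$ vanish on $C$.

Let $\ka$ be the pull-back to $C$ of $\bigoplus_k\varphi_{j*}H^k$. A
trivialisation of $E_j$ makes it an algebra over
$S=\C[t_m,\dots,t_{j-1}]$. The $t_i$ form a regular sequence on $\ka$, and
$\ka/(t)=\bigoplus_kV_k$ with vector bundles $V_k$ independent of $j$. By
Lemma \ref{lift}, $\ka$ locally has generators and relations of degrees
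$\leq e$, with $e\geq1$ independent of $j$.

We construct a homogeneous ideal $I\subset S$ and $\ko_C$-linear maps
\[
\varepsilon:\ka_k\to\ko_C\otimes(S/I)_k,\qquad k\leq e,
\]
which are $S$-linear and multiplicative in these degrees. Start with $I=0$
and the identity in degree zero. Suppose that $\varepsilon$ is defined in
degrees $<k$. As the $t_i$ form a regular sequence, the rule
$\varepsilon(t_ia)=t_i\varepsilon(a)$ defines it on the kernel of
$\ka_k\to V_k$. The obstruction to extending it to $\ka_k$ lies in
$\HH^1(V_k^\vee)\otimes(S/I)_k$. We remove it by adding $h^1(V_k^\vee)$
forms of degree $k$ to $I$.

For $a\in\ka_i$ and $b\in\ka_{k-i}$, $0<i<k$, the difference
$\varepsilon(ab)-\varepsilon(a)\varepsilon(b)$ vanishes if $a$ or $b$ lies
in $(t)$. So it defines an element of
$\Hom(V_i\otimes V_{k-i},\ko_C)\otimes(S/I)_k$, which we remove in the same
way. This completes the inductive step.

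The number of generators of $I$ is bounded independently of $j$. For large
$j$, therefore, $I$ has a zero $p\neq0$. By the choice of $e$, the maps
$\varepsilon$ give a graded homomorphism $\ka\to\ko_C[s]$ with
$t_i\mapsto p_is$. It defines a lifting $C\to X_j$ of $C\to Y$ along which
$H$ is trivial. This contradicts the ampleness of $H$, so the Albanese map
is finite.

If $\HH^1(\ko_{X_n})=0$, then $Y$ is a point and $X_n$ is a weighted
complete intersection for large $n$. The earlier members are cut out of it
by weighted forms, one at a time, so they are weighted complete
intersections too.

\section{Proof of Proposition \ref{ext}}\label{pext}

Put $L=\ko_{X'}(X)$ and $f=\dim F$, and let $g$ denote $U\to T$. The
obstructions to extending $g$ to $\widehat U$ lie in
$\HH^1(U,g^*T_T\otimes L^{-w})$, $w\geq1$. If $f\geq 2$, these groups
vanish by Kodaira's theorem on the fibres. So in either case we have a
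morphism $\widehat U\to X'\times T$.

Let $W$ be the normalisation of the Zariski closure of its image. On the
fibre over the generic point $\eta$ of $T$,
\[
h^0(\widehat U_\eta,L^k)\leq\sum_{w=0}^kh^0(U_\eta,L^{k-w})=O(k^{f+1}).
\]
This bounds the Hilbert function of the closure, so $\dim W_\eta\leq f+1$.
As $W$ dominates $X'$, we get $\dim W=\dim X'$.

Since $\widehat U$ is regular, it maps to $W$. For $u\in U$ with images
$w\in W$ and $x\in X'$, the composite
\[
\widehat\ko_{X',x}\to\widehat\ko_{W,w}\to\widehat\ko_{\widehat U,u}
\]
is an isomorphism. The second arrow is thus a surjection of domains of the
same dimension, and both arrows are isomorphisms. Hence $W\to X'$ is
\'etale along the image of $U$. Moreover, $U$ is \'etale over the inverse
image $D\subset W$ of $X$. Since $U$ is proper over $T$, its image is open
and closed in $D$.

The general fibre $F'$ of $W\to T$ is normal. It is connected, because $U$
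provides a section of the Stein factorisation. It is finite over $X'$ and
has dimension $\geq 2$, so the ample divisor $D\cap F'$ is connected.
Therefore $F\to D\cap F'$ is an \'etale covering. It is an isomorphism,
since $\chi(\ko_F)=1$.

The locus where $W\to X'$ is not \'etale has pure codimension one, as $W$
is normal and $X'$ is smooth \cite[Tag 0EA4]{st}. It misses the ample
divisor $F\subset F'$, so it does not dominate $T$. After shrinking $T$,
the map $W\to X'$ is \'etale and $W\to T$ is smooth. Finally, a very free
curve of $F$ is very free in $F'$, so $F'$ is rationally connected.

\section{Proof of Proposition 1}\label{prop1}

For every large $n$ we have the Mori fibre space of Section 1. If for one
$n$ its general fibre has dimension $\geq 2$, the proposition follows from
Lemma \ref{mmp} a): remove $Z$ and shrink $T$.

So assume that the general fibre is a curve for all large $n$. It misses
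$Z$, and its degree $d$ for $L_{n-1}$ satisfies $\tau_nd=2$. Hence $d=1$
and $\tau_n=2$. In particular,
\begin{equation}\label{two}
K_n+2L_{n-1}\text{ is pseudoeffective on $X_n$, for all large $n$.}
\end{equation}
We will derive a contradiction. Fix a large $n$ and put $X=X_n$,
$X'=X_{n+1}$ and $L=L_n$.

(I) The general fibres in $X$ have trivial normal bundle and degree one for
an ample class. So they are the general members of a normalised family of
rational curves $\ku\to V$, with $V$ projective, and the evaluation map
$\ku\to X$ is birational. We call the members \textit{lines}.

The exceptional locus of $\ku\to X$ has pure codimension one and misses the
general fibre of $\ku\to V$. It is therefore a union of fibres. Its image
$B\subset X$ has codimension $\geq2$, and every line meeting $B$ lies in
$B$. The points of $B$ are those lying on infinitely many lines. The
complement is a $\P_1$-bundle
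\[
\pi:X\setminus B\to V^\circ
\]
over a smooth open subset of $V$.

In the same way we get $V'$, $B'$ and $\pi':X'\setminus B'\to V'^\circ$ on
$X'$. Let $\ell$ and $\ell'$ be the numerical classes of the lines of $V$
and $V'$. Then $K_X\cdot\ell=-2$ and $K_X\cdot\ell'=-1$. By \eqref{two} and
Lemma \ref{psef}, $K_X+L$ is pseudoeffective on $X$. Thus
\begin{equation}\label{sign}
(K_X+L)\cdot\ell\geq0,\qquad(K_X+L)\cdot\ell'=0.
\end{equation}

(II) We show that $X$ contains a fibre of $\pi'$. Let $g:X^\flat\to T$ and
$Z$ now belong to $X'$, so that $\dim T=n$. A prime divisor of $X^\flat$
which does not dominate $T$ maps onto a divisor, because $g$ is elementary.
Hence the fibres of dimension $\geq 2$ lie over a set of codimension
$\geq3$. By Lemma \ref{mmp} a), so do the fibres which meet $Z$ in a curve.
Let $T^\circ$ be the complement of these two closed sets.

Every point over $T^\circ$ lies on a limit of general fibres, hence on a
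component $C$ of its own fibre with $L^\flat\cdot C\leq1$. As
$C\not\subset Z$ and $L$ is ample, Lemma \ref{mmp} b) shows that $C$ misses
$Z$. So $g^{-1}(T^\circ)$ is an open subset of $X'$, proper over $T^\circ$
with one-dimensional fibres. A line of $V'$ which meets it lies in one of
these fibres. Hence $g^{-1}(T^\circ)$ misses $B'$.

Since $T^\circ$ contains a complete surface, so does $V'^\circ$. On this
surface $\pi'_*L$ is an ample bundle of rank two, so each of its sections
has a zero \cite[7.1]{la}. Apply this to the equation of $X$.

(III) We show that $X\cap B'$ has codimension $\geq2$ in $X$. A projective
embedding of $V'$ defines a linear system on $X'$ with base locus in $B'$.
Its class $M$ satisfies $M\cdot\ell'=0$. Let $M_0$ be the moving part of
its restriction to $X$, which defines
$\sigma=\pi'|X:X\dashrightarrow V'$. The fixed part lies in $B'$, so it
misses the line found in (II). Hence $M_0\cdot\ell'=0$.

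Suppose that $B'$ contains a prime divisor $\Sigma$ of $X$. Then $\Sigma$
is a component of $B'$. A general point $x\in\Sigma$ is not a base point of
$M_0$, and the infinitely many lines of $V'$ through $x$ lie in $\Sigma$.
As they have degree zero for $M_0$, the map $\sigma$ sends them all to
$\sigma(x)$. This is absurd, since each point $z$ of the domain of $\sigma$
lies on the line $\sigma(z)$.

In particular, a general fibre of $\pi$ misses $B'$. It is not a fibre of
$\pi'$, since $\ell\neq\ell'$. Hence $M\cdot\ell>0$.

(IV) We show that $X$ or $X'$ carries a family whose general fibre is
$\P_2$ or a $\P_1$-bundle over $\P_1$.

Call two points of $X$ equivalent if they are joined by a chain made of
lines of $V$ and of lines of $V'$ contained in $X$. These are proper
families. By the theorem of Campana and Koll\'ar--Miyaoka--Mori, the
general classes are the fibres of a proper morphism on an open subset of
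$X$ \cite[IV.4.16]{ko}. A general class $F$ is smooth and rationally
connected, has trivial normal bundle, and meets $B$ in codimension $\geq2$.
Every curve in $F$ is numerically a rational combination of $\ell$ and
$\ell'$ \cite[IV.3.13.3]{ko}.

If $\dim F=2$, then $F\cap B$ is both finite and a union of lines, so it is
empty. Thus $F$ is a $\P_1$-bundle over $\P_1$, as wanted.

In the other cases we show that $\pi$, over a dense open subset of
$V^\circ$, extends to the formal neighbourhood in $X'$. Proposition
\ref{ext} then gives a family of surfaces on $X'$ which contain a smooth
rational curve as an ample divisor. Such a surface is $\P_2$ or a
$\P_1$-bundle over $\P_1$.

Let $\dim F=1$. Then a general fibre of $\pi$ meets neither $B'$ nor a line
of $V'$ contained in $X$. The other fibres of $\pi'$ meet $X$ once and
transversally. So $\pi'$ is an open immersion on the inverse image under
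$\pi$ of a dense open subset of $V^\circ$. Composing with $\pi'$ extends
$\pi$.

Let $\dim F\geq3$. The obstructions to extending $\pi$ lie in
\[
\HH^1(X\setminus B,\pi^*T_{V^\circ}\otimes L^{-w})
=\Hom(\kf_w,T_{V^\circ}),\qquad
\kf_w=\pi_*(\omega_\pi\otimes L^w),\quad w\geq1.
\]
Suppose that one of these groups contains some $\theta\neq 0$. Take a
general $F$ and a general very free curve $h:\P_1\to F\setminus B$, and put
$c=\pi\circ h$. We may assume that $c^*\theta\neq0$ and, by (III), that the
fibre of $\pi$ over a general point of $c(\P_1)$ misses $B'$.

The bundle $c^*T_{V^\circ}=\bigoplus\ko(b_i)$ is a quotient of the nef
bundle $h^*T_X$. The image of $h^*T_F$ in it is ample of rank $\geq 2$. So
all $b_i\geq0$ and at least two are positive, whence
$\max b_i<\sum b_i$.

Let $C_0$ be a section of minimal self-intersection $-\delta\leq0$ of the
pull-back of $\pi$ by $c$. We also write $C_0$ for the cycle it defines on
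$X$. The smallest summand of $c^*\kf_w$ has degree $\delta+wL\cdot C_0$.
Since $c^*\theta\neq0$,
\[
\delta+wL\cdot C_0\leq\max b_i<\sum b_i=\delta-K_X\cdot C_0.
\]
Hence $(K_X+L)\cdot C_0<0$.

On the other hand, $C_0$ lies in $F$, so $C_0\equiv\lambda\ell+\mu\ell'$.
It is not contained in $B'$, so $0\leq M\cdot C_0=\lambda\,M\cdot\ell$ and
$\lambda\geq0$. Now \eqref{sign} gives $(K_X+L)\cdot C_0\geq0$. This
contradiction shows that all obstructions vanish.

(V) Let $S$ be the general fibre of the family found in (IV). Two
applications of Proposition \ref{ext} give families on the next two members
of the tower, with fibres $S\subset S'\subset S''$, each ample in the next.
For very general fibres, \eqref{two} shows that $K_{S'}+2S$ and
$K_{S''}+2S'$ are pseudoeffective.

We use two known facts on ample divisors in projective manifolds; see
\cite{so}, \cite{li} and the references there. A projective space of
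dimension $\geq2$ occurs only as a hyperplane. A $\P_1$-bundle over $\P_1$
occurs only as a quadric in $\P_3$, as a hyperplane section of a quadric
threefold, or as a divisor of relative degree one in a $\P_2$-bundle over
$\P_1$.

Among these possibilities, $K_{S'}+2S$ is pseudoeffective only for the
quadric in $\P_3$. But then $S'$ is a hyperplane in $S''=\P_4$, and
$K_{S''}+2S'$ is not pseudoeffective. This contradiction proves
Proposition 1.

\end{document}
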